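\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,width=147mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,parskip}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\defeq}{\coloneqq}
\newcommand{\neu}{\mathcal N}
\newcommand{\linn}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}[1]{\operatorname{det}_{#1}}
\newcommand{\dtp}[1]{\operatorname{det}'_{#1}}
\DeclareMathOperator{\Hom}{Hom}
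\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\el}{el}

\title{Determining the degree of the $L^2$-Alexander torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the degree of the $L^2$-Alexander torsion of a finite $L^2$-acyclic $G$-CW complex is the negative of its twisted $L^2$-Euler characteristic. This holds for every sofic group $G$, and more generally under the determinant conjecture; neither residual finiteness nor the Atiyah conjecture is needed. The proof rests on a limit formula, valid for all groups, that recovers twisted Fuglede--Kadison determinants from the singular values of Oki's matrix expansions. We give applications to higher-order Alexander invariants, free-by-cyclic groups and Brown measures, and show that the equality fails for complex coefficients.
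\end{abstract}

\section*{Introduction}

The $L^2$-Alexander torsion $\tau^{(2)}(X,\phi)$, also called the $L^2$-torsion function, is a function on the positive reals attached to a finite free $G$-CW complex $X$ and a character $\phi\colon G\to\ZZ$. It was defined for knots by Li and Zhang~\cite{LZ06}, and in general by Dubois, Friedl and L\"uck~\cite{DFL16,Luc18}. The difference between its growth exponents at infinity and at zero is called its \emph{degree}. Liu~\cite{Liu17} and Friedl and L\"uck~\cite{FL19b} proved that the degree is the Thurston norm when $X$ is the universal cover of a compact orientable aspherical $3$-manifold with empty or toroidal boundary, other than the solid torus.

The Thurston norm is also computed, up to sign, by the \emph{twisted $L^2$-Euler characteristic} $\chi^{(2)}(X;\phi)$ of~\cite{FL19a}. The two invariants have different natures: the first is built from Fuglede--Kadison determinants, while the second only counts dimensions. Whether they agree in general has, to our knowledge, remained open. Equality is known for abelian $G$ and for fibered classes~\cite{DFL16,Luc18}. It is also known for the universal covers above, where each side is separately identified with the Thurston norm by means of virtual fibering. For $3$-manifolds and certain elementary amenable groups $G$, Friedl and L\"uck obtained one inequality~\cite[Section~9]{FL19a}. For residually finite $G$, Liu~\cite{Liu17} showed that the torsion is asymptotic to a monomial at either end, without identifying the exponents in general.

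In this paper we solve the problem for all groups that satisfy the determinant conjecture, a class that contains all sofic groups.

\begin{thm*}
Let $X$ be a finite free $L^2$-acyclic $G$-CW complex, and let $\phi\colon G\to\ZZ$ be a character whose kernel satisfies the determinant conjecture. Then $X$ is $\phi$-$L^2$-finite, the function $\tau^{(2)}(X,\phi)$ is defined, continuous and asymptotic to a monomial at $0$ and at $\infty$, and
\[
    \deg\tau^{(2)}(X,\phi)=-\chi^{(2)}(X;\phi).
\]
\end{thm*}

Our starting point is an idea of Chen~\cite{Che23}. To compute $\chi^{(2)}$, he expands a matrix $A$ over $\ZZ G$ into finite block triangular matrices $\Omega_\mu$ over the group ring of $K=\ker\phi$, following Oki~\cite{Oki23}. Under the Atiyah conjecture, the nullities of these matrices give the order of the Dieudonn\'e determinant of $A$. We show that their \emph{other} singular values give the Fuglede--Kadison determinant of the twisted matrix $A(t)$. For every group, and with $A$ normalized as in Section~\ref{sec:expansions},
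\[
    \dt{G}A(t)=\lim_{\mu\to\infty}\dt{K}\big(\Omega_\mu^*\Omega_\mu+t^{2\mu}\big)^{1/2\mu}    \qquad(0<t<1).
\]
On the right, the kernel of $\Omega_\mu$ contributes a power of $t$. The determinant conjecture prevents the nonzero singular values from contributing any further power, and this proves the theorem. Convexity then extends it to real characters:

\begin{cor*}
Suppose moreover that $G$ is finitely generated and satisfies the determinant conjecture. Then $\log\tau^{(2)}$, as a function on $\Hom(G,\RR)$, stays within bounded distance of a difference $h_X$ of two sublinear functions, and $h_X(\phi)+h_X(-\phi)=-\chi^{(2)}(X;\phi)$ for all integral $\phi$.
\end{cor*}

We discuss the following consequences and examples.
\begin{itemize}
    \item \textbf{Higher-order Alexander invariants.} For a $3$-manifold with torsion-free elementary amenable coefficients, the $L^2$-Alexander torsion and the Cochran--Harvey torsion have the same degree.
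    \item \textbf{Polytopes and free-by-cyclic groups.} Under the Atiyah conjecture, $h_X$ is the support function of the $L^2$-torsion polytope. In particular, the degree recovers the Thurston norm that Funke and Kielak~\cite{FK18} defined for free-by-cyclic groups.
    \item \textbf{Seminorms without the Atiyah conjecture.} For $L^2$-acyclic covers of presentation complexes with sofic deck group of first Betti number at least $2$, the function $-\chi^{(2)}$ is a seminorm, even if the group has torsion.
    \item \textbf{Brown measures.} For an integral matrix over a sofic group, the mass of the Brown measure at $0$ is the dimension of the generalized kernel.
    \item \textbf{Complex coefficients.} The equality fails for an element of the complex group ring of a solvable group, so some arithmetic input is unavoidable.
\end{itemize}
We do not settle the problem for groups that violate the determinant conjecture.

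\subsection*{Structure of the paper}
Section~1 recalls the two invariants. In Section~2 we develop matrix expansions over an arbitrary group and relate them to the twisted $L^2$-Euler characteristic. Section~3 contains the limit formula, and Section~4 the proof of the main theorem and its corollary. Section~5 is devoted to applications, and Section~6 to the role of the hypotheses. The example with complex coefficients is verified in the appendix.

\section{Preliminaries on \texorpdfstring{$L^2$}{L2}-invariants}

All groups are countable. A matrix over $\CC G$ acts on row vectors with entries in $\ell^2(G)$ by right multiplication, and we use the same letter for the resulting operator. A square matrix is a \emph{weak isomorphism} if this operator is injective; its image is then dense. Our general reference is~\cite{Luc02}.

\subsection{The Fuglede--Kadison determinant}
Let $T$ be a morphism of finitely generated Hilbert $\neu(G)$-modules, and let $m_T$ be the spectral measure of $(T^*T)^{1/2}$ with respect to the von Neumann trace $\tr_G$. Its total mass is the dimension of the domain, and $m_T(\{0\})=\dim_G\ker T$. We set
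\[
    \dt{G}T\defeq\exp\int_{[0,\infty)}\log s\,dm_T(s),\qquad
    \dtp{G}T\defeq\exp\int_{(0,\infty)}\log s\,dm_T(s),
\]
with $\exp(-\infty)=0$. Thus $\dt{G}T>0$ forces $T$ to be injective. The following properties of endomorphisms are standard; see~\cite{FK52} and~\cite[Section~3.2]{Luc02}.
\begin{enumerate}[label=(D\arabic*)]
    \item $\dt{G}$ is multiplicative, and $0\le S\le T$ implies $\dt{G}S\le\dt{G}T$.
    \item $m_T=m_{T^*}$. In particular, $\dt{G}(T^*T+\eps)=\dt{G}(TT^*+\eps)$ for $\eps>0$.
    \item Restriction to a subgroup of index $k$ multiplies $m_T$ by $k$, while induction to a larger group does not change it.
\end{enumerate}
Separating the kernel from the rest of the spectrum gives
\begin{equation}\label{eq:split}
    \dt{G}(T^*T+\eps)=\eps^{\dim_G\ker T}\cdot\exp\int_{(0,\infty)}\log(s^2+\eps)\,dm_T(s).
\end{equation}
As $\eps$ decreases to $0$, the left side decreases to $(\dt{G}T)^2$, and the last factor decreases to $(\dtp{G}T)^2$.

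\begin{defin}
A group $G$ satisfies the \emph{determinant conjecture} if $\dtp{G}B\ge1$ for every matrix $B$ over $\ZZ G$.
\end{defin}

This property passes to subgroups by (D3). It holds for all sofic groups by a theorem of Elek and Szab\'o~\cite{ES05}, and so for all amenable and all residually finite groups.

\subsection{Twisting by a character}
For $\xi\in\Hom(G,\CC)$, the assignment $g\mapsto e^{\xi(g)}g$ defines an automorphism of $\CC G$. We write $A_\xi$ for the image of a matrix $A$. When $\phi\colon G\to\ZZ$ is fixed and $t>0$, we abbreviate $A_{(\log t)\phi}$ to $A(t)$.

The next lemma is due to Liu~\cite{Liu17} for residually finite groups. In general it follows from the subharmonicity of the determinant, which goes back to Brown~\cite{Bro86}.

\begin{lemma}\label{lem:convex}
For $A\in\mathrm M(n,\CC G)$, the function $R_A(\xi)\defeq\log\dt{G}A_\xi$ on $\Hom(G,\RR)$ is either identically $-\infty$, or finite and convex. In particular, $t\mapsto\dt{G}A(t)$ is continuous.
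\end{lemma}
\begin{proof}
Fix real characters $\xi,\eta$ and $\eps>0$. For $z\in\CC$, let $T=A_{\xi+z\eta}$ and $f(z)=\tr_G\log(T^*T+\eps)$. The operator $T$ is holomorphic in $z$. Writing $\dot T$ for its derivative, we compute
\[
    \partial_z\partial_{\bar z}f
    =\eps\,\tr_G\big(\dot T\,(T^*T+\eps)^{-1}\,\dot T^*\,(TT^*+\eps)^{-1}\big)\ge0.
\]
Twisting by an imaginary character is a trace-preserving automorphism of $\neu(G)$, so $f$ depends only on the real part of $z$. Hence $f$ is convex, and $R_A$ is a decreasing limit of finite convex functions.

If $R_A(\xi_0)=-\infty$, then $R_A(\xi)=-\infty$ for every $\xi$, because $\xi$ is the midpoint of $\xi_0$ and $2\xi-\xi_0$. Otherwise $R_A$ is finite and convex.
\end{proof}

\subsection{The two invariants}
Let $C_*$ be a finite based free $\ZZ G$-chain complex with differentials $\partial_p$, and let $\xi\in\Hom(G,\RR)$. We say that the torsion is \emph{defined at $\xi$} if the complex with differentials $(\partial_p)_\xi$ is $L^2$-acyclic and all the numbers $\dtp{G}(\partial_p)_\xi$ are nonzero. In that case
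\[
    \tau^{(2)}(C_*;\xi)\defeq\prod_p\big(\dtp{G}(\partial_p)_\xi\big)^{(-1)^p}.
\]
We will use the sum formula~\cite[Theorems~1.21 and~3.35]{Luc02}: if the torsion is defined at $\xi$ for two terms of a based short exact sequence of complexes, then it is defined for the third, and the middle torsion is the product of the outer ones.

\begin{defin}
Let $X$ be a finite free $G$-CW complex, with its cellular chain complex based by a choice of lifts of cells. Its \emph{$L^2$-Alexander torsion} with respect to $\phi$ is the function $\tau(t)=\tau^{(2)}(X,\phi)(t)\defeq\tau^{(2)}(C_*(X);(\log t)\phi)$. Its \emph{degree} is
\[
    \deg\tau\defeq\lim_{t\to\infty}\frac{\log\tau(t)}{\log t}-\lim_{t\to0}\frac{\log\tau(t)}{\log t}.
\]
\end{defin}

Another choice of lifts multiplies $\tau$ by a power of $t$, which does not affect the degree. We call $\tau$ \emph{asymptotic to a monomial} at an end if $t^{-b}\tau(t)$ has a finite positive limit there for some $b\in\RR$.

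The second invariant uses L\"uck's dimension function for arbitrary $\neu(K)$-modules. This function is additive in exact sequences and continuous under directed unions. On the kernel of a matrix over $\CC K$, it agrees with the Hilbert dimension $\dim_K$ \cite[Theorems~6.7 and~6.24]{Luc02}.

\begin{defin}
Let $\phi\colon G\to\ZZ$ be surjective with kernel $K$. The complex $C_*$ is \emph{$\phi$-$L^2$-finite} if all the numbers $b_p\defeq\dim_{\neu(K)}H_p(\neu(K)\otimes_{\ZZ K}C_*)$ are finite. Its \emph{twisted $L^2$-Euler characteristic} is then $\chi^{(2)}(C_*;\phi)\defeq\sum_p(-1)^pb_p$. For $L^2$-acyclic $C_*$ and integers $k\ge0$, we put $\chi^{(2)}(C_*;k\phi)\defeq k\,\chi^{(2)}(C_*;\phi)$.
\end{defin}

This agrees with the original definition by~\cite[Theorem~2.5 and Lemma~2.6]{FL19a}.

\section{Matrix expansions}\label{sec:expansions}

Throughout this section and the next, $\phi\colon G\to\ZZ$ is surjective with kernel $K$, and $u\in G$ satisfies $\phi(u)=1$. We split $\HH\defeq\ell^2(G)^n$ into \emph{levels}
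\[
    \HH=\bigoplus_{j\in\ZZ}\HH_j,\qquad \HH_j\defeq\ell^2(K)^nu^j,
\]
and write $\HH_I$ for the sum of the levels in an interval $I$. Each level is a Hilbert $\neu(K)$-module of dimension $n$. Left translation by $u$ raises levels by one and commutes with every matrix over $\CC G$. It is semilinear with respect to an automorphism of $K$, so it preserves dimensions.

\subsection{The order of a matrix}
We say that $A\in\mathrm M(n,\CC G)$ is \emph{normalized} if
\[
    A=\sum_{d=0}^{\ell}A_du^d,\qquad A_d\in\mathrm M(n,\CC K).
\]
Then $A$ maps $\HH_j$ into $\HH_{[j,j+\ell]}$. Any matrix is normalized after multiplication by a power of $u$.

\begin{defin}
The \emph{$\mu$-th expansion} $\Omega_\mu=\Omega_\mu(A)$ of a normalized matrix is its compression to $\HH_{[0,\mu)}$. We put $\psi_\mu=\psi_\mu(A)\defeq\dim_K\ker\Omega_\mu$.
\end{defin}

Concretely, $\Omega_\mu$ is the block upper triangular matrix over $\CC K$ whose block in position $(i,i+d)$ is $u^iA_du^{-i}$. This is the matrix used in~\cite{Oki23,Che23}. It has entries in $\ZZ K$ if $A$ has entries in $\ZZ G$.

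\begin{lemma}\label{lem:bounded}
The sequence $(\psi_\mu)$ is non-decreasing. If $A$ is a weak isomorphism, then $\psi_\mu\le\ell n$ for all $\mu$.
\end{lemma}
\begin{proof}
A vector $x\in\HH_{[0,\mu)}$ lies in $\ker\Omega_\mu$ exactly when $xA\in\HH_{[\mu,\mu+\ell)}$. So left translation by $u$ embeds $\ker\Omega_\mu$ in $\ker\Omega_{\mu+1}$. If $A$ is injective, it embeds $\ker\Omega_\mu$ in $\HH_{[\mu,\mu+\ell)}$, which has dimension $\ell n$.
\end{proof}

For normalized $A$ we have $\ker\Omega_{\mu+1}(Au)=\ker\Omega_\mu(A)\oplus\HH_\mu$. Hence the following definition does not depend on $k$.

\begin{defin}
Let $A\in\mathrm M(n,\CC G)$ be a weak isomorphism, and choose $k$ such that $Au^k$ is normalized. The \emph{order} and the \emph{degree} of $A$ are
\[
    \ord_\phi A\defeq\lim_{\mu\to\infty}\psi_\mu(Au^k)-kn,\qquad
    \deg_\phi A\defeq-\ord_\phi A-\ord_{-\phi}A.
\]
\end{defin}

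\begin{remark}\label{rmk:oki}
If $G$ is torsion-free and satisfies the Atiyah conjecture, and $A$ has integral entries, then the $\psi_\mu$ are integers and the sequence stabilizes. By~\cite{Oki23,Che23}, $\ord_\phi A$ is then the order of the Dieudonn\'e determinant of $A$ over the Linnell skew field $\linn(G)$. In general there is no skew field, and the sequence need not stabilize; see Subsection~\ref{sec:brown}.
\end{remark}

\subsection{The dimension of the cokernel}
Under the Atiyah conjecture, the next statement is a consequence of the Smith normal form over a skew polynomial ring~\cite{FL19a}. Expansions give a proof that works for every group.

\begin{prop}\label{prop:coker}
Let $A\in\mathrm M(n,\CC G)$ be a weak isomorphism, and put $\PP\defeq\neu(K)\otimes_{\CC K}\CC G^n$. Then $A$ is injective on $\PP$, and
\[
    \dim_{\neu(K)}\PP/\PP A=\deg_\phi A.
\]
\end{prop}
\begin{proof}
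The module $\PP$ is the algebraic direct sum of the modules $\PP_j=\neu(K)^nu^j\subset\HH_j$, so $A$ is injective on it. Neither side of the formula changes if $A$ is multiplied by $u$, so we may assume that $A$ is normalized.

The matrix $Au^{-\ell}$ is normalized with respect to $-\phi$. Let $\psi^-_\mu$ be the nullities of its expansions, and let $\nu$ and $\nu^-$ be the limits of $\psi_\mu$ and $\psi^-_\mu$. By definition, $\deg_\phi A=\ell n-\nu-\nu^-$.

Take $I=[0,k)$ with $k\ge\ell$. By injectivity, $\PP_I\cap\PP A$ is isomorphic to the increasing union, over $\mu\ge1$, of the modules
\[
    Z_\mu\defeq\{x\in\PP_{[-\mu,\,k-\ell+\mu)}\mid xA\in\PP_I\}.
\]
For $x\in\PP_{[-\mu,\,k-\ell+\mu)}$, the vector $xA$ is supported in the levels $[-\mu,k+\mu)$.
\begin{itemize}
    \item Its part in the levels $[-\mu,0)$ depends only on the part of $x$ in $[-\mu,0)$, through a translate of $\Omega_\mu(A)$.
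    \item Its part in the levels $[k,k+\mu)$ depends only on the part of $x$ in $[k-\ell,k-\ell+\mu)$, through a translate of the $\mu$-th expansion of $Au^{-\ell}$ with respect to $-\phi$.
\end{itemize}
The $k-\ell$ remaining levels of $x$ are unconstrained. Therefore $Z_\mu$ has dimension $\psi_\mu+\psi_\mu^-+(k-\ell)n$, and the image of $\PP_I$ in $\PP/\PP A$ has dimension
\[
    kn-\big(\nu+\nu^-+(k-\ell)n\big)=\deg_\phi A.
\]
By translation, the same holds for every finite interval of length at least $\ell$. These images form a directed family with union $\PP/\PP A$.
\end{proof}

\section{Singular values of the expansions}

We now compare $\dt{G}A(t)$ with the regularized determinants of the expansions, from above and from below. The parameter $t$ will disappear from the matrix and reappear in the regularization. In the proofs, products of operators denote composition.

\subsection{The limit formula}
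Let $A\in\mathrm M(n,\CC G)$ be normalized, and put $c\defeq4\lVert A\rVert^2+1$.

\begin{lemma}\label{lem:upper}
For all $\mu>\ell$ and $t,\eta>0$,
\[
    \big(\dt{G}A(t)\big)^{2\mu}\le(1+\eta)^{\mu n}\,
    \dt{K}\big(\Omega_\mu^*\Omega_\mu+c\,\eta^{-1}t^{2\mu}\big).
\]
\end{lemma}
\begin{proof}
Let $G_\mu\defeq\phi^{-1}(\mu\ZZ)$. Over $G_\mu$, the module $\HH$ has dimension $\mu n$ and is induced from the $K$-module $\HH_{[0,\mu)}$. Write $A=B+E$, where $B$ is the block diagonal part of $A$ with respect to the intervals $[k\mu,(k+1)\mu)$. Then $B$ is induced from $\Omega_\mu$, and $\lVert E\rVert^2\le c$.

Let $D$ act on $\HH_j$ as the scalar $t^{\bar\jmath}$, where $\bar\jmath\in[0,\mu)$ is the residue of $j$ modulo $\mu$. This operator is bounded, invertible and $G_\mu$-equivariant. The component of $D^{-1}A(t)D$ from level $j$ to level $j+d$ is that of $A$ multiplied by $t^{\bar\jmath+d-\overline{\jmath+d}}$. This factor is $1$ if the two levels lie in the same interval, and $t^\mu$ otherwise. Thus
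\[
    D^{-1}A(t)D=B+t^\mu E,
\]
and (D1) and (D3) give $(\dt{G}A(t))^\mu=\dt{G_\mu}(B+t^\mu E)$. Now apply (D1) and (D3) to the operator inequality
\[
    (B+t^\mu E)^*(B+t^\mu E)\le(1+\eta)\big(B^*B+c\,\eta^{-1}t^{2\mu}\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lower}
For all $0<t\le1$ and $\eps>0$,
\[
    \limsup_{\mu\to\infty}\ \dt{K}\big(\Omega_\mu^*\Omega_\mu+\eps t^{2\mu}\big)^{1/\mu}
    \le\dt{G}\big(A(t)^*A(t)+\eps\big).
\]
\end{lemma}
\begin{proof}
Put $S\defeq A(t)$ and $S_\mu\defeq\Omega_\mu(S)$. This time let $D$ act on $\HH_j$ as $t^j$, for $0\le j<\mu$. Then $t^\mu\le D\le1$ and $S_\mu=D\Omega_\mu D^{-1}$. Writing $\delta=\eps t^{2\mu}$ and using (D1) and (D2), we find
\begin{align*}
    \dt{K}(S_\mu^*S_\mu+\eps)
    &=(\dt{K}D)^{-2}\,\dt{K}(\Omega_\mu^*D^2\Omega_\mu+\eps D^2)\\
    &\ge(\dt{K}D)^{-2}\,\dt{K}(\Omega_\mu^*D^2\Omega_\mu+\delta)\\
    &=(\dt{K}D)^{-2}\,\dt{K}(D\Omega_\mu\Omega_\mu^*D+\delta)\\
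    &=\dt{K}(\Omega_\mu\Omega_\mu^*+\delta D^{-2})\\
    &\ge\dt{K}(\Omega_\mu^*\Omega_\mu+\delta).
\end{align*}

It remains to show that $\dt{K}(S_\mu^*S_\mu+\eps)^{1/\mu}$ tends to $\dt{G}(S^*S+\eps)$. This is the usual argument for F\o lner truncations, as in~\cite{DM98,LT14}. If $e_1,\dots,e_n$ is the standard basis, then for $k\ge0$
\[
    \tr_K(S_\mu^*S_\mu)^k=\sum_{j=0}^{\mu-1}\sum_{i=1}^n
    \big\langle(S_\mu^*S_\mu)^ku^je_i,\,u^je_i\big\rangle.
\]
When $j$ is at distance more than $2k\ell$ from both ends of $[0,\mu)$, the compression has no effect, and the inner sum equals $\tr_G(S^*S)^k$. Since $\lVert S_\mu\rVert\le\lVert S\rVert$, it follows that $\frac1\mu\tr_Kf(S_\mu^*S_\mu)\to\tr_Gf(S^*S)$ for every polynomial $f$. By uniform approximation on $[0,\lVert S\rVert^2]$, the same holds for $f(s)=\log(s+\eps)$.
\end{proof}

\begin{thm}\label{thm:limit}
Let $G$ be any group and let $A\in\mathrm M(n,\CC G)$ be normalized. For all $0<t<1$,
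\[
    \dt{G}A(t)=\lim_{\mu\to\infty}\dt{K}\big(\Omega_\mu^*\Omega_\mu+t^{2\mu}\big)^{1/2\mu}.
\]
\end{thm}
\begin{proof}
Denote the $\mu$-th term by $F_\mu(t)$. Choose $0<t_1<t<t_2<1$ and $\eta,\eps>0$. For large $\mu$ we have $c\,\eta^{-1}t_1^{2\mu}\le t^{2\mu}\le\eps t_2^{2\mu}$. Lemmas~\ref{lem:upper} and~\ref{lem:lower} therefore give
\[
    (1+\eta)^{-n/2}\dt{G}A(t_1)\le\liminf_{\mu\to\infty}F_\mu(t)\le\limsup_{\mu\to\infty}F_\mu(t)
    \le\dt{G}\big(A(t_2)^*A(t_2)+\eps\big)^{1/2}.
\]
Let $\eta,\eps\to0$, and then let $t_1,t_2\to t$, using the continuity in Lemma~\ref{lem:convex}.
\end{proof}

\begin{remark}
Take $K$ trivial and $A=u-r$ with $0<r<1$. Then $\Omega_\mu$ has one singular value of size about $r^\mu$, and the formula returns $\max(r,t)$. In this way the exponentially small singular values play the role of the roots of $A$ in the unit disc. For $G=K\times\ZZ$ and $A=T-u$, the formula is close in spirit to the theorem of Haagerup and Schultz~\cite{HS09} on the limit of $((T^*)^\mu T^\mu)^{1/2\mu}$.
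\end{remark}

\subsection{The leading term}

\begin{prop}\label{prop:leading}
Let $A\in\mathrm M(n,\CC G)$ be a weak isomorphism and put $\nu\defeq\ord_\phi A$.
\begin{enumerate}[label=(\arabic*)]
    \item The function $t^{-\nu}\dt{G}A(t)$ is non-decreasing on $(0,1)$. Hence it has a limit $\lc_\phi A\in[0,\infty)$ as $t\to0$.
    \item If $A$ has entries in $\ZZ G$ and $K$ satisfies the determinant conjecture, then $\lc_\phi A\ge1$.
    \item If $A$ is normalized and $(\psi_\mu)$ is eventually constant, then
    \[
        \lc_\phi A=\lim_{\mu\to\infty}\big(\dtp{K}\Omega_\mu\big)^{1/\mu}.
    \]
\end{enumerate}
\end{prop}
\begin{proof}
Replacing $A$ by $Au$ adds $n$ to $\nu$ and multiplies $\dt{G}A(t)$ by $t^n$. So we may assume that $A$ is normalized. By~\eqref{eq:split},
\[
    \dt{K}\big(\Omega_\mu^*\Omega_\mu+t^{2\mu}\big)^{1/2\mu}=t^{\psi_\mu}Q_\mu(t),
\]
where $Q_\mu$ is non-decreasing in $t$ and $Q_\mu(t)\ge(\dtp{K}\Omega_\mu)^{1/\mu}$. Since $\psi_\mu\to\nu$, Theorem~\ref{thm:limit} says that $Q_\mu(t)\to t^{-\nu}\dt{G}A(t)$ on $(0,1)$. This proves (1), together with the bound
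\begin{equation}\label{eq:lc}
    \lc_\phi A\ge\limsup_{\mu\to\infty}\big(\dtp{K}\Omega_\mu\big)^{1/\mu}.
\end{equation}
In the situation of (2), each $\Omega_\mu$ is a matrix over $\ZZ K$, so the right side is at least $1$.

For (3), take $\mu>\ell$ with $\psi_\mu=\nu$. Divide the inequality of Lemma~\ref{lem:upper} by $t^{2\mu\nu}$ and let $t\to0$. By~\eqref{eq:split}, we get
\[
    (\lc_\phi A)^{2\mu}\le(1+\eta)^{\mu n}\,(c/\eta)^{\nu}\,\big(\dtp{K}\Omega_\mu\big)^2.
\]
Take $2\mu$-th roots, and let $\mu\to\infty$ and then $\eta\to0$. This bounds $\lc_\phi A$ by the lower limit of the sequence in~\eqref{eq:lc}.
\end{proof}

\section{Computing the degree}

\subsection{From matrices to chain complexes}
For a square matrix $A$, let $\el(A)$ be the complex concentrated in degrees $1$ and $0$ with differential $A$. The following reduction to such complexes is the one behind the universal $L^2$-torsion of Friedl and L\"uck~\cite{FL17}. It requires no assumption on $G$.

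\begin{lemma}\label{lem:reduction}
Let $C_*$ be a finite based free $L^2$-acyclic $\ZZ G$-chain complex. There are weak isomorphisms $A^1,\dots,A^r$ over $\ZZ G$ and signs $\sigma_1,\dots,\sigma_r$ with the following properties.
\begin{enumerate}[label=(\arabic*)]
    \item If $\xi\in\Hom(G,\RR)$ and $\dt{G}A^i_\xi>0$ for all $i$, then the torsion is defined at $\xi$, and $\tau^{(2)}(C_*;\xi)=\prod_i(\dt{G}A^i_\xi)^{\sigma_i}$.
    \item For every surjective $\phi\colon G\to\ZZ$, the complex $C_*$ is $\phi$-$L^2$-finite, and $-\chi^{(2)}(C_*;\phi)=\sum_i\sigma_i\deg_\phi A^i$.
\end{enumerate}
\end{lemma}
\begin{proof}
A shift by one degree inverts $\tau^{(2)}$ and negates $\chi^{(2)}$. So we may assume that $C_*$ is concentrated in degrees $0,\dots,d$, and we argue by induction on $d$. If $d\le1$, then $C_*=\el(A)$ for a weak isomorphism $A$. The claim holds with $\sigma_1=-1$, by Proposition~\ref{prop:coker}.

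Let $d\ge2$, and let $\partial_1^*\colon C_0\to C_1$ be the adjoint of $\partial_1$, which is again a matrix over $\ZZ G$. The operator $\partial_1$ has dense image, so $A\defeq\partial_1\circ\partial_1^*$ is a weak isomorphism. The identity of $C_0$ and the map $\partial_1^*$ form a chain map $\el(A)\to C_*$. Its mapping cone $M_*$ fits into two based short exact sequences
\begin{gather*}
    0\longrightarrow C_*\longrightarrow M_*\longrightarrow\Sigma\el(A)\longrightarrow0,\\
    0\longrightarrow\el(\mathrm{id}_{C_0})\longrightarrow M_*\longrightarrow C'_*\longrightarrow0.
\end{gather*}
Here $\Sigma$ shifts degrees up by one. In the second sequence, the subcomplex consists of $M_0=C_0$ and the summand $C_0$ of $M_1=C_1\oplus C_0$.

The quotient $C'_*$ is $L^2$-acyclic and concentrated in degrees $1,\dots,d$, so the induction hypothesis applies to it. Add $A$ to its list of matrices, with sign $-1$. Twisting by $\xi$ preserves both sequences, so (1) follows from the sum formula. The sequences split in each degree, so they remain exact after tensoring with $\neu(K)$. Then (2) follows from the long exact homology sequences and the additivity of dimension.
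\end{proof}

In particular, finite $L^2$-acyclic complexes are $\phi$-$L^2$-finite over every group. We can now combine the two readings of the expansions.

\begin{thm}\label{thm:main}
Let $X$ be a finite free $L^2$-acyclic $G$-CW complex, and let $\phi\colon G\to\ZZ$ be a character whose kernel satisfies the determinant conjecture. Then $X$ is $\phi$-$L^2$-finite, the function $\tau^{(2)}(X,\phi)$ is defined, continuous and asymptotic to a monomial at $0$ and at $\infty$, and
\[
    \deg\tau^{(2)}(X,\phi)=-\chi^{(2)}(X;\phi).
\]
\end{thm}
\begin{proof}
Apply Lemma~\ref{lem:reduction} to $C_*(X)$. If $\phi=0$, then $\dt{G}A^i\ge1$ for all $i$, the torsion is a positive constant, and both sides vanish. Replacing $\phi$ by a positive multiple rescales both sides by the same factor. So we may assume that $\phi$ is surjective.

Let $A$ be one of the matrices $A^i$. Proposition~\ref{prop:leading}, applied to $\phi$ and to $-\phi$, gives
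\begin{align*}
    \dt{G}A(t)&\sim(\lc_\phi A)\,t^{\ord_\phi A}&&\text{as }t\to0,\\
    \dt{G}A(t)&\sim(\lc_{-\phi}A)\,t^{-\ord_{-\phi}A}&&\text{as }t\to\infty,
\end{align*}
with both coefficients in $[1,\infty)$. By Lemma~\ref{lem:convex}, the function $\dt{G}A(t)$ is then positive and continuous on all of $(0,\infty)$. Its degree is $-\ord_{-\phi}A-\ord_\phi A=\deg_\phi A$. The two parts of Lemma~\ref{lem:reduction} complete the proof.
\end{proof}

\subsection{What about real characters?}
Suppose that $G$ is finitely generated and satisfies the determinant conjecture, and let $A\in\mathrm M(n,\ZZ G)$ be a weak isomorphism. Then $R_A(0)\ge0$, so $R_A$ is finite and convex on the finite-dimensional space $\Hom(G,\RR)$. It grows at most linearly, because $R_A(\xi)\le n\log\lVert A_\xi\rVert$. Therefore
\[
    h_A(\xi)\defeq\lim_{s\to+\infty}\frac{R_A(s\xi)}{s}
\]
is a finite sublinear function, and $R_A\le h_A+R_A(0)$.

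For surjective $\phi$, Proposition~\ref{prop:leading} shows that $h_A(-\phi)=-\ord_\phi A$, and that $R_A(-s\phi)\ge h_A(-s\phi)$ for $s>0$. These rays are dense and both functions are continuous, so
\begin{equation}\label{eq:sandwich}
    h_A(\xi)\le R_A(\xi)\le h_A(\xi)+\log\dt{G}A\qquad\text{for all }\xi\in\Hom(G,\RR).
\end{equation}
Moreover, $R_A(s\xi)-s\,h_A(\xi)$ is convex and bounded for $s\ge0$, so it converges as $s\to+\infty$. Taking $h_X\defeq\sum_i\sigma_ih_{A^i}$ in Lemma~\ref{lem:reduction}, we obtain:

\begin{thm}\label{thm:real}
Let $G$ be a finitely generated group that satisfies the determinant conjecture, and let $X$ be a finite free $L^2$-acyclic $G$-CW complex. Then the torsion is defined at every $\xi\in\Hom(G,\RR)$, and
\[
    \log\tau^{(2)}(C_*(X);\xi)-h_X(\xi)
\]
is bounded. For every real character $\xi$, the function $\tau^{(2)}(X,\xi)$ is asymptotic to a monomial at both ends and has degree $h_X(\xi)+h_X(-\xi)$. This degree is a difference of two seminorms, and it equals $-\chi^{(2)}(X;\xi)$ when $\xi$ is integral.
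\end{thm}

\section{Examples and applications}

\subsection{Higher-order Alexander invariants}
Let $N$ be a compact orientable irreducible $3$-manifold with empty or toroidal boundary. Let $\pi_1(N)\to G$ be an epimorphism onto a torsion-free elementary amenable group, and let $X$ be the corresponding cover. Such a group is sofic and satisfies the Atiyah conjecture, and $\linn(G)$ is the Ore localization of $\ZZ G$.

If $X$ is acyclic over this skew field, then it is $L^2$-acyclic, and it has a higher-order Alexander torsion in the sense of Cochran, Harvey and Friedl~\cite{Coc04,Har05,Fri07}. The degree of that torsion with respect to a surjection $\phi\colon G\to\ZZ$ is $-\chi^{(2)}(X;\phi)$; see~\cite[Section~8]{FL19a}. Theorem~\ref{thm:main} thus shows that the higher-order torsion and the $L^2$-Alexander torsion have the same degree. In particular, the latter degree is an integer. This identifies two of the three degrees compared in~\cite{DFL15}.

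\subsection{Polytopes and free-by-cyclic groups}
In the setting of Theorem~\ref{thm:real}, suppose that $G$ is also torsion-free and satisfies the Atiyah conjecture. The Dieudonn\'e determinant of a weak isomorphism $A$ then has a Newton polytope, which is a formal difference $P-Q$~\cite{FL17}. By Remark~\ref{rmk:oki},
\[
    h_A(\xi)=\max_P\xi-\max_Q\xi
\]
for integral $\xi$, and hence for all $\xi$. So $h_X$ is the support function of the $L^2$-torsion polytope, up to translation and the choice of sign convention. Since $h_A$ is convex, we also recover Kielak's theorem that $P-Q$ is a single polytope~\cite[Theorem~3.14]{Kie20}, for this class of groups.

As an example, let $G$ be a descending HNN extension of a finitely generated free group; this includes all $F_n$-by-$\ZZ$ groups. It is (locally free)-by-cyclic, hence sofic. Funke and Kielak~\cite{FK18} define its Thurston norm $\lVert\cdot\rVert_T$ as the thickness of the $L^2$-torsion polytope of its classifying space. We conclude that
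\[
    \deg\tau^{(2)}(EG,\xi)=\lVert\xi\rVert_T\qquad\text{for all }\xi\in H^1(G;\RR),
\]
whether or not $\xi$ is fibered. This is the analogue for these groups of the theorem of Liu and Friedl--L\"uck.

\subsection{Seminorms without the Atiyah conjecture}
Seminorm properties of $-\chi^{(2)}$ have been established by means of skew fields~\cite{FK18,Kie20}; see also~\cite{JKS26} for recent work on this norm. Theorem~\ref{thm:real} allows us to do without them.

\begin{prop}
Let $X$ be a connected $L^2$-acyclic regular cover of a finite presentation complex. Suppose that its deck group $G$ satisfies the determinant conjecture and has $b_1(G)\ge2$. Then $\log\tau^{(2)}(C_*(X);-)$ is convex, and $-\chi^{(2)}(X;-)$ extends to a seminorm on $\Hom(G,\RR)$.
\end{prop}
\begin{proof}
Given $\xi_0\ne0$, choose a generator whose image $g\in G$ has $\xi_0(g)\ne0$. Then $g$ has infinite order, so the subcomplex $\el(g-1)$ of $C_*(X)$ is $L^2$-acyclic. The quotient is concentrated in degrees $2$ and $1$, and its differential is a weak isomorphism $B$. The sum formula gives
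\[
    \log\tau^{(2)}(C_*(X);\xi)=R_B(\xi)-\max(0,\xi(g)),
\]
which is convex near $\xi_0$. Thus the continuous function $\log\tau^{(2)}$ is convex on every segment that misses the origin. In dimension at least $2$, every segment is a limit of such segments, so the function is convex. Hence $h_X$ is sublinear, and $h_X(\xi)+h_X(-\xi)$ is a seminorm.
\end{proof}

\subsection{Brown measures}\label{sec:brown}
The \emph{Brown measure} of $T\in\mathrm M(n,\CC K)$ is the compactly supported measure $\beta$ of mass $n$ on $\CC$ such that $\log\dt{K}(T-\lambda)=\int\log|z-\lambda|\,d\beta(z)$ for all $\lambda$~\cite{Bro86}. For a general operator in a finite von Neumann algebra, its atoms need not come from eigenvectors. For integral matrices, the atom at $0$ behaves as it does in finite dimensions.

\begin{prop}
Let $K$ satisfy the determinant conjecture, and let $T\in\mathrm M(n,\ZZ K)$. Then
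\[
    \beta(\{0\})=\lim_{\mu\to\infty}\dim_K\ker T^\mu
    \qquad\text{and}\qquad
    \int_{\CC\setminus\{0\}}\log|z|\,d\beta(z)\ge0.
\]
\end{prop}
\begin{proof}
Take $G=K\times\ZZ$ and $A=T-u$. By the Fourier transform and Jensen's formula,
\[
    \log\dt{G}A(t)=\int\log\max(|z|,t)\,d\beta(z).
\]
In particular, $A$ is a weak isomorphism. The kernel of $\Omega_\mu$ is defined by $x_0T=0$ and $x_jT=x_{j-1}$ for $0<j<\mu$, so it is isomorphic to $\ker T^\mu$. Thus $\nu\defeq\ord_\phi A$ is the limit in the statement.

By Proposition~\ref{prop:leading}, the integral above equals $\nu\log t+\log\lc_\phi A+o(1)$ as $t\to0$, with $\lc_\phi A\ge1$. Dividing by $\log t$ and applying dominated convergence gives $\beta(\{0\})=\nu$. Monotone convergence then gives $\int_{z\ne0}\log|z|\,d\beta=\log\lc_\phi A$.
\end{proof}

For instance, let $K=\ZZ/2\wr\ZZ$, with lamp $a$ and shift $s$, and let $T=(1+a)s$. Then $\psi_\mu=\dim_K\ker T^\mu=1-2^{-\mu}$, so the expansions never stabilize.

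\subsection{Complex coefficients}
Propositions~\ref{prop:coker} and~\ref{prop:leading}(1) hold for complex matrices over any group. They show that the degree of the function $\dt{G}A(t)$, when this function is nonzero, is at most $\deg_\phi A$. The reverse inequality really depends on the coefficients.

\begin{prop}\label{prop:complex}
There are a finitely generated solvable group $G$, a surjection $\phi\colon G\to\ZZ$ and a weak isomorphism $A\in\CC G$ such that $\deg_\phi A=1$, while $\dt{G}A(t)=1$ for all $t>0$.
\end{prop}
\begin{proof}
See Appendix~\ref{sec:complex}.
\end{proof}

\section{Final remarks}

The determinant conjecture entered the proof of Theorem~\ref{thm:main}, for $\phi\ne0$, only through~\eqref{eq:lc}. Any bound of the form $\dtp{K}\Omega_\mu\ge\theta^\mu$ with $\theta>0$ would serve equally well. This may matter, since a counterexample to the conjecture has recently been announced~\cite{Ope26}. On the other hand, some lower bound on determinants is necessary. By the appendix, if the equality of degrees held for all integral matrices with nonzero determinant over all groups, then every injective element of every integral group ring would have nonzero determinant. We do not know whether this is the case.

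It is essential that the expansions are taken over $K$ itself, since the order is not continuous under approximation by finite quotients. Let $K=\langle a,b\rangle$ be the integral Heisenberg group, and let $A=a-b-u$ over $K\times\ZZ$. The element $a-b$ is injective, so $\ord_\phi A=0$. Now reduce $K$ modulo an odd prime $p$. In each $p$-dimensional irreducible representation, the $q$-binomial theorem gives $(a-b)^p=a^p-b^p=0$. These representations fill a proportion $1-1/p$ of the regular representation, so the normalized orders of the ordinary determinants tend to $1$. A related failure of approximation for this group appears in~\cite{Kam26}.

Finally, Proposition~\ref{prop:leading}(3) expresses the leading coefficient in terms of $K$ alone. For $3$-manifolds, Duan~\cite{Dua25} identified this coefficient with the relative $L^2$-torsion of the manifold cut along a norm-minimizing surface. It would be interesting to find a similar geometric description for free-by-cyclic groups.

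\appendix
\section{An example with complex coefficients}\label{sec:complex}

We prove Proposition~\ref{prop:complex}. The first step is to find a group $L$ and a self-adjoint element $a\in\CC L$ that is injective on $\ell^2(L)$ and has $\dt{L}a=0$. The idea of approximating lamplighter eigenvalues for this purpose is not ours; we know it from work of Grabowski and Vir\'ag.

Let $L=\ZZ/2\wr\ZZ$. Grigorchuk and \.Zuk~\cite{GZ01} exhibit a self-adjoint Markov operator $M\in\mathbb QL$ whose eigenvalues form a countable dense subset of $[-1,1]$. The function $\lambda\mapsto\dt{L}(M-\lambda)$ is upper semicontinuous, being a decreasing limit of continuous functions, and it vanishes at each eigenvalue. Its zero set is therefore a dense $G_\delta$ subset of $[-1,1]$. By Baire's theorem, this set contains a number $\lambda$ that is not an eigenvalue. Put $a\defeq M-\lambda$.

Now let $G=L\wr\ZZ$, with $\phi$ the projection to $\ZZ$ and $u$ the shift, and let $A\defeq1-au$. The conjugates $a_j\defeq u^jau^{-j}$ commute. With respect to the trace, they are independent, identically distributed, bounded random variables, with $\tr_G\log|a_j|=-\infty$.

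Fix $t>0$ and put $S=tau$. Twisting by an imaginary character shows that $\dt{G}(1-\zeta S)$ is the same for all $\zeta$ of modulus $1$. Multiplying over the $k$-th roots of unity gives
\[
    \big(\dt{G}A(t)\big)^k=\dt{G}(1-S^k),\qquad S^k=t^ka_0a_1\cdots a_{k-1}u^k.
\]
If $t\lVert a\rVert<1$, then $S^k\to0$ in norm, and so $\dt{G}A(t)=1$. For arbitrary $t$, property (D1) gives
\[
    \log\dt{G}A(t)\le\frac1{2k}\tr_G\log\big(2+2t^{2k}(a_0\cdots a_{k-1})^2\big).
\]
By the law of large numbers, $\frac1k\sum_{j<k}\log|a_j|\to-\infty$ almost surely. The right side therefore tends to $0$, by bounded convergence. Thus $\log\dt{G}A(t)$ is a convex function of $\log t$ that is nowhere positive and vanishes on a half-line. It must vanish identically. In particular, $A$ is a weak isomorphism.

The expansions of $A$ with respect to $\phi$ are unitriangular, so $\ord_\phi A=0$. The expansions of $Au^{-1}=u^{-1}-a$ with respect to $-\phi$ are triangular, and their diagonal entries $-a_j$ are injective. So $\ord_{-\phi}A=-1$, and $\deg_\phi A=1$. This proves the proposition. \hfill$\square$

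Only the injectivity of $a$, its self-adjointness and the vanishing of its determinant were used. If an integral group ring $\ZZ L$ contained an injective element $b$ with $\dt{L}b=0$, then $a=b^*b$ would give the same example with integral coefficients.

\end{document}
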